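\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A product rule for flocking]{A product rule for non-symmetric alignment\\ and its flocking behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{92D25, 34D05, 35Q35}
\keywords{Alignment, flocking, active sets, velocity diameter, hydrodynamics.}

\begin{document}

\begin{abstract}
Motsch and Tadmor derived flocking for non-symmetric alignment models from a differential inequality for the diameter of the velocities. We prove this inequality with one add-and-subtract identity and the triangle inequality. The argument uses no inner product or duality, no extremal pair of agents, no contraction lemma for matrices and no normalization of the weights. It yields the improved rate obtained later by the same authors, and it applies equally to particles, to models with leaders and to the hydrodynamic description. The estimates are known; the contribution is the simpler proof.
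\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Alignment models describe how a group of agents, each steering toward the velocities of the others, comes to move as a single flock. We consider $N$ agents with positions and velocities $\bx_i,\bv_i\in\mathbb R^d$, governed by
\begin{equation}\label{eq:model}
\frac{d\bx_i}{dt}=\bv_i,\qquad
\frac{d\bv_i}{dt}=\alpha\sum_{j=1}^N a_{ij}(\bv_j-\bv_i),\qquad a_{ij}\ge0 .
\end{equation}
Here $\alpha>0$, and the weights $a_{ij}$ may depend on time and on the state. The two basic examples are the Cucker-Smale (C-S) model \cite{CS,HT} and the Motsch-Tadmor (M-T) model \cite{MT11},
\begin{equation}\label{eq:weights}
a_{ij}=\frac{\phi(|\bx_j-\bx_i|)}{N}\quad\text{(C-S)},\qquad
a_{ij}=\frac{\phi(|\bx_j-\bx_i|)}{\sum_{k=1}^N\phi(|\bx_k-\bx_i|)}\quad\text{(M-T)}.
\end{equation}
Throughout, the influence function $\phi$ is positive and non-increasing, with $\phi(0)=1$. The M-T weights are not symmetric, so momentum need not be conserved, and one measures alignment by diameters.

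\begin{definition}[\cite{HT,MT11}]
Set $d_X=\max_{p,q}|\bx_p-\bx_q|$ and $d_V=\max_{p,q}|\bv_p-\bv_q|$. A solution flocks if $d_X(t)$ stays bounded and $d_V(t)\to0$ as $t\to\infty$, uniformly in $N$.
\end{definition}

The main theorem of Motsch and Tadmor \cite[Theorem 3.4]{MT11} concerns weights with $\sum_j a_{ij}=1$. Let $\lambda_{pq}(\theta)$ count the agents that influence both $p$ and $q$ with weight at least $\theta$. The theorem states that for every $\theta>0$,
\begin{equation}\label{eq:MT}
\frac{d}{dt}d_X\le d_V,\qquad
\frac{d}{dt}d_V\le-\alpha\min_{p,q}\lambda_{pq}^2(\theta)\,\theta^2\,d_V .
\end{equation}
It implies that all solutions of the M-T model flock when $\int^\infty\phi^2=\infty$. The original proof rests on a lemma about antisymmetric matrices. Two shorter proofs have since become standard, and both give a better rate, which relaxes the flocking condition to $\int^\infty\phi=\infty$.

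The first is due to Motsch and Tadmor themselves \cite[Theorem 2.2]{MT14}; see \cite{TT} for a hydrodynamic counterpart. One completes the weights to a stochastic matrix. One then proves Dobrushin's contraction inequality \cite{Dob} for vectors, by testing against a dual vector and comparing the largest and smallest projections. Finally, one inserts that inequality into an Euler step.

The second, found for example in \cite{BPS,BS}, differentiates $d_V^2$ along a pair of agents realizing the diameter. It needs a rule for differentiating a maximum, and a geometric lemma giving the signs of the inner products at such a pair.

Both proofs are already short, and our aim is to remove what machinery remains in them. We keep the Euler step of \cite{MT14} and discard everything before it. Agent $j$ contributes a difference of two products, $a_{pj}(\bv_j-\bv_p)-a_{qj}(\bv_j-\bv_q)$, to the relative acceleration of $p$ and $q$. The usual product rule splits this into a damping term and a remainder, and it can be applied in two ways. If the \emph{larger} weight is put on the damping term, then the damping coefficient exceeds that of the remainder by exactly the \emph{smaller} weight. Summing over $j$ proves the theorem.

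This splitting has a classical probabilistic meaning. It is the algebra of the basic coupling of two jump processes, which jump together at the smaller of their two rates; see \cite{Lig} for such couplings and \cite{Cot} for the interpretation of \eqref{eq:model} in terms of jump processes. No probability is used below.

Section \ref{sec:tools} contains the proof of \eqref{eq:MT}. Sections \ref{sec:flock} and \ref{sec:hydro} deduce flocking for particles and for the hydrodynamic model. The cited works serve for attribution only, and none of their results is assumed.

\section{Tools for the study of flocking}\label{sec:tools}

Solutions of \eqref{eq:model} are understood to be locally Lipschitz and to satisfy the equations almost everywhere, which includes classical solutions. The diameters are then locally Lipschitz. For them, $d/dt$ denotes the upper right derivative, which equals the ordinary derivative wherever the latter exists.

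\subsection{A product rule}

\begin{lemma}\label{lem:product}
Let $a,b\ge0$, $M=\max\{a,b\}$ and $m=\min\{a,b\}$. For any vectors $\bx,\by,\bz$,
\[
a(\bz-\bx)-b(\bz-\by)=-M(\bx-\by)+(M-m)\bw,\qquad
\bw:=\begin{cases}\bz-\by,& a\ge b,\\ \bx-\bz,& a<b.\end{cases}
\]
\end{lemma}

\begin{proof}
Add and subtract $a(\bz-\by)$ if $a\ge b$, and $b(\bz-\bx)$ if $a<b$.
\end{proof}

\subsection{Active sets and the contraction of diameters}

Following \cite{MT11}, the sizes of the pairwise and global active sets at level $\theta>0$ are
\[
\lambda_{pq}(\theta)=\#\{j:\ a_{pj}\ge\theta,\ a_{qj}\ge\theta\},\qquad
\lambda(\theta)=\#\{j:\ a_{pj}\ge\theta\text{ for all }p\}.
\]

\begin{theorem}\label{thm:main}
At every time at which the equations \eqref{eq:model} hold,
\begin{equation}\label{eq:main}
\frac{d}{dt}d_X\le d_V,\qquad
\frac{d}{dt}d_V\le-\alpha\eta\,d_V,\qquad
\eta:=\min_{p,q}\sum_j\min\{a_{pj},a_{qj}\}.
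\end{equation}
If $\sum_j a_{ij}=1$ for all $i$, then $\eta\ge\min_{p,q}\lambda^2_{pq}(\theta)\theta^2\ge\lambda^2(\theta)\theta^2$ for every $\theta>0$. In particular \eqref{eq:MT} holds, and so does its global version \cite[Theorem 3.5]{MT11}.
\end{theorem}

\begin{proof}
Take any two agents $p,q$, and let $M_j$ and $m_j$ be the larger and the smaller of $a_{pj},a_{qj}$. Apply lemma \ref{lem:product} to each term of $\dot\bv_p-\dot\bv_q$. As $h\downarrow0$,
\begin{equation}\label{eq:step}
(\bv_p-\bv_q)(t+h)=\Big(1-\alpha h\sum_jM_j\Big)(\bv_p-\bv_q)+\alpha h\sum_j(M_j-m_j)\bw_j+o(h),
\end{equation}
where the right side is evaluated at time $t$ and each $\bw_j$ is a difference of two velocities. For small $h$ the coefficients are non-negative, and their sum is $1-\alpha h\sum_j m_j\le1-\alpha h\eta$. The triangle inequality, applied to each of the finitely many pairs, gives
\[
d_V(t+h)\le(1-\alpha h\eta)\,d_V(t)+o(h).
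\]
Likewise $\dot\bx_i=\bv_i$ gives $d_X(t+h)\le d_X(t)+h\,d_V(t)+o(h)$. This proves \eqref{eq:main}.

If the rows sum to one, then $\lambda(\theta)\theta\le\lambda_{pq}(\theta)\theta\le\sum_jm_j\le1$, and squaring does not increase a number in $[0,1]$.
\end{proof}

\begin{remark}
The proof is valid in any norm. Moreover, \eqref{eq:main} requires no condition on the row sums, so the diagonal weights $a_{ii}$, which do not enter \eqref{eq:model}, may be given any non-negative values.
\end{remark}

To pass from \eqref{eq:main} to flocking we use the argument of Ha and Liu \cite{HL}, for which we claim no novelty. We write it as a change of variable; a similar auxiliary length appears in \cite{HW}.

\begin{lemma}\label{lem:HL}
Let $\kappa>0$, and let $d_X,d_V\ge0$ be locally Lipschitz functions with $\dot d_X\le d_V$ and $\dot d_V\le-\kappa\phi(d_X)d_V$ almost everywhere. Assume that
\begin{equation}\label{eq:threshold}
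d_V(0)<\kappa\int_{d_X(0)}^\infty\phi(r)\,dr,
\end{equation}
and define $D<\infty$ by $\kappa\int_{d_X(0)}^D\phi=d_V(0)$. Then for all $t\ge0$,
\begin{equation}\label{eq:flock}
d_X(t)\le D,\qquad d_V(t)\le d_V(0)\,e^{-\kappa\phi(D)t}.
\end{equation}
\end{lemma}

\begin{proof}
Put $L(t)=d_X(0)+\int_0^td_V$. Then $d_X\le L$, so $\dot d_V\le-\kappa\phi(L)\dot L$. Integration gives
\[
\kappa\int_{d_X(0)}^{L(t)}\phi(r)\,dr\le d_V(0)-d_V(t)\le d_V(0).
\]
Since $\phi>0$, it follows that $d_X\le L\le D$. Hence $\dot d_V\le-\kappa\phi(D)d_V$, and \eqref{eq:flock} follows.
\end{proof}

\section{Flocking for the particle models}\label{sec:flock}

\subsection{Flocking of the M-T and C-S models}

\begin{theorem}\label{thm:flock}
Consider \eqref{eq:model} with either choice of weights in \eqref{eq:weights}. If \eqref{eq:threshold} holds with $\kappa=\alpha$, then the solution satisfies the bounds \eqref{eq:flock}, which do not involve $N$. In particular, it flocks whenever
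\begin{equation}\label{eq:square}
d_V(0)\le\alpha\int_{d_X(0)}^\infty\phi^2(r)\,dr,
\end{equation}
and all solutions flock if $\int^\infty\phi^2=\infty$, or merely $\int^\infty\phi=\infty$.
\end{theorem}

\begin{proof}
Both denominators in \eqref{eq:weights} are at most $N$. Thus $a_{ij}\ge\phi(d_X)/N$ and $\eta\ge\phi(d_X)$, and theorem \ref{thm:main} allows us to apply lemma \ref{lem:HL}.

It remains to check \eqref{eq:threshold} in the special cases. It is automatic if $\int^\infty\phi=\infty$, and hence if $\int^\infty\phi^2=\infty$, because $\phi^2\le\phi$. If $\phi$ is integrable, then $\phi^2<\phi$ on a half-line, so \eqref{eq:square} implies the strict inequality \eqref{eq:threshold}.
\end{proof}

\begin{remark}
This contains \cite[Theorem 4.1]{MT11}. There, \eqref{eq:square} is printed without the factor $\alpha$, although the proof uses it. The factor cannot be dropped. Take two M-T agents on a line with $\phi(r)=e^{-r}$, and let their separation start from $r(0)=0$, $\dot r(0)=\frac12=\int_0^\infty\phi^2$. Then $\ddot r=-2\alpha\phi(r)\dot r/(1+\phi(r))$, so $\dot r\ge\frac12-2\alpha$ for all time, and flocking fails when $\alpha<\frac14$.
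\end{remark}

\subsection{Flocking in the presence of a leader}

\begin{theorem}
Suppose that for some agent $\ell$ and some $\beta>0$, the weights in \eqref{eq:model} satisfy $a_{i\ell}\ge\beta\phi(|\bx_\ell-\bx_i|)$ for all $i\ne\ell$ and all times. Then \eqref{eq:threshold} implies \eqref{eq:flock}, with $\kappa=\alpha\beta$. In particular, all solutions flock if $\int^\infty\phi=\infty$.
\end{theorem}

\begin{proof}
Set $a_{\ell\ell}=\beta$. The single term $j=\ell$ gives $\eta\ge\beta\phi(d_X)$. Apply theorem \ref{thm:main} and lemma \ref{lem:HL}.
\end{proof}

In \cite[Theorem 4.4]{MT11} one has $\beta\le1$, and the proof requires $d_V(0)\le\alpha\beta^2\int_{d_X(0)}^\infty\phi^2$. As above, this implies \eqref{eq:threshold} with $\kappa=\alpha\beta$.

\section{Hydrodynamics and its flocking behavior}\label{sec:hydro}

The macroscopic counterpart of \eqref{eq:model} is
\begin{equation}\label{eq:hydro}
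\begin{split}
&\partial_t\rho+\nabla\cdot(\rho\bu)=0,\\
&\partial_t\bu+(\bu\cdot\nabla)\bu=\alpha\int a(\bx,\by)\big(\bu(\by)-\bu(\bx)\big)\rho(\by)\,d\by,
\end{split}
\end{equation}
with a time-dependent kernel $a\ge0$ such that $\int a(\bx,\by)\rho(\by)\,d\by\le1$. The M-T kernel is
\begin{equation}\label{eq:kernel}
a(\bx,\by)=\frac{\phi(|\bx-\by|)}{\int\phi(|\bx-\bz|)\rho(\bz)\,d\bz}.
\end{equation}
As in \cite{MT11}, we assume that a global smooth solution is given. Precisely, $\bu$ is $C^1$, the initial density has finite positive mass and compact support $K$, and $\rho$ is transported by the characteristics $X(t,\xi)$ of $\bu$, defined for all $t\ge0$ and $\xi\in K$.

The diameters $d_X,d_V$ are now taken over $S(t)=\operatorname{supp}\rho(t)=X(t,K)$. We write $\lambda(\theta)$ for the $\rho$-mass of the active set $\{\by\in S:\ a(\bx,\by)\ge\theta\text{ for all }\bx\in S\}$.

\begin{proposition}\label{prop:hydro}
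The diameters are locally Lipschitz and satisfy the two inequalities in \eqref{eq:main}, with
\[
\eta:=\inf_{\bx,\bx'\in S}\int\min\{a(\bx,\by),a(\bx',\by)\}\rho(\by)\,d\by\ \ge\ \lambda^2(\theta)\theta^2\qquad\text{for every }\theta>0.
\]
\end{proposition}

\begin{proof}
Let $V(t,\xi)=\bu(t,X(t,\xi))$. The derivatives $\partial_tX$ and $\partial_tV$ are continuous on $[0,\infty)\times K$. Hence the diameters are locally Lipschitz, and first-order Taylor remainders in time are $o(h)$ uniformly on $K$.

Take $\bx=X(t,\xi)$ and $\bx'=X(t,\xi')$, and let $M(\by)$ and $m(\by)$ be the larger and the smaller of $a(\bx,\by),a(\bx',\by)$. By lemma \ref{lem:product},
\begin{multline*}
V(t+h,\xi)-V(t+h,\xi')=\Big(1-\alpha h\int M\rho\,d\by\Big)\big(\bu(\bx)-\bu(\bx')\big)\\
+\alpha h\int(M-m)\,\bw\,\rho\,d\by+o(h),
\end{multline*}
where $|\bw|\le d_V(t)$ on $S(t)$. Since $\int M\rho\,d\by\le2$, the first coefficient is non-negative for $h\le1/(2\alpha)$. The right side therefore has norm at most $(1-\alpha h\eta)d_V(t)+o(h)$, and we take the supremum over $\xi,\xi'$. The bound on $d_X$ follows in the same way from $\partial_tX=V$. Finally, $\lambda(\theta)\theta\le\eta\le1$.
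\end{proof}

\begin{theorem}\label{thm:hydro}
For the kernel \eqref{eq:kernel}, condition \eqref{eq:threshold} implies \eqref{eq:flock}, with $\kappa=\alpha$. In particular, every such smooth solution flocks if $\int^\infty\phi^2=\infty$, or merely $\int^\infty\phi=\infty$.
\end{theorem}

\begin{proof}
On $S\times S$ we have $a\ge\phi(d_X)/\!\int\rho$, so $\eta\ge\phi(d_X)$. Apply proposition \ref{prop:hydro} and lemma \ref{lem:HL}.
\end{proof}

These two statements contain \cite[Proposition 6.4 and Theorem 6.5]{MT11}, with the improved rate of \cite{TT}.

\section{Conclusion}

The decay of the velocity diameter can be read off from the single formula \eqref{eq:step}. After a short time, every velocity difference is, up to $o(h)$, a non-negative combination of earlier velocity differences, with total weight at most $1-\alpha h\eta$. The formula treats each influencing agent separately and holds for every pair $p,q$, which is why neither normalized rows nor extremal pairs are needed. Like the earlier diameter estimates, it gives strict decay only when every two agents share a source of influence. Flocking for compactly supported $\phi$ in general requires additional information on connectivity.

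\end{document}
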